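# The Mishchenko–Fomenko conjecture is false in the real-analytic category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishchenko and Fomenko conjectured that a noncommutatively integrable Hamiltonian system is Liouville integrable by integrals of the same functional class. This is known for smooth integrals and for finite-dimensional Lie algebras of integrals. We disprove the general real-analytic case, as formulated by Bolsinov and Jovanović. It fails for a charged particle on the flat five-dimensional torus in a constant magnetic field. For every number $n\ge3$ of degrees of freedom it fails as badly as possible: there are noncommutatively integrable systems for which any three commuting analytic integrals are dependent. This happens on closed manifolds, and it also happens for systems with $2n-1$ independent analytic integrals. The main tool is a rigidity theorem for commuting analytic functions on Poisson tori.

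## 1. Introduction

Throughout, "analytic" means real-analytic, manifolds are connected and Hausdorff, and $\mathbb T^N=\mathbb R^N/2\pi\mathbb Z^N$.

Let $H$ be a nonconstant analytic function on an analytic symplectic manifold $M^{2n}$, and let $\mathcal F$ be a Poisson algebra of analytic first integrals of $H$. Write $\operatorname{ddim}\mathcal F$ for the maximal number of functionally independent elements of $\mathcal F$, and $\operatorname{dind}\mathcal F$ for the generic corank of the matrix of their brackets. The algebra is *complete* if
$$\operatorname{ddim}\mathcal F+\operatorname{dind}\mathcal F=2n.$$
The system is then *noncommutatively integrable* [13]. Put
$$c(H)=\text{the maximal number of independent, pairwise commuting analytic integrals of }H.$$
Analytic Liouville integrability means $c(H)=n$.

### The conjecture and previous results

Mishchenko and Fomenko conjectured that noncommutative integrability implies Liouville integrability in the same functional class; see [4, §2]. Bolsinov and Jovanović state the analytic case explicitly as [2, Conjecture 1.1].

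> **Conjecture.** If $H$ has a complete algebra of analytic integrals, then $c(H)=n$.

The main previous results support it.

* The $C^\infty$ version is true (Bolsinov–Jovanović [2]).
* The conjecture is true when the integrals span a finite-dimensional Lie algebra. This is due to Mishchenko and Fomenko [12] in the semisimple case and to Sadetov [17] in general; see also [1].
* It is true for geodesic flows on many compact homogeneous spaces [3, 14], and for magnetic flows on adjoint orbits [4]. Noncommutative integrability of magnetic flows is known on larger classes of homogeneous spaces [4, 10].

There are analytic geodesic flows that are smoothly but not analytically integrable [5, 6]. Their additional integrals are only smooth, so they do not test the conjecture. To my knowledge no counterexample was known.

### New results

The magnetic geodesic flow of a constant form $\Omega=\sum_{i<j}B_{ij}\,dq_i\wedge dq_j$ on the standard flat torus $\mathbb T^n$ is the system on $T^*\mathbb T^n$ given by
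$$H=\tfrac12|p|^2,\qquad \{q_i,q_j\}=0,\quad \{q_i,p_j\}=\delta_{ij},\quad \{p_i,p_j\}=B_{ij}.\tag{1}$$
It is an invariant magnetic flow of a normal metric on a compact homogeneous space.

**Theorem A.** *For every $n\ge5$ there is a constant magnetic field on $\mathbb T^n$ whose flow has a complete algebra of analytic integrals, while*
$$c(H)=\lfloor n/2\rfloor+2<n.$$
*The same holds on every connected open neighbourhood of an energy level.*

*For $n=5$, consider the fields*
$$\Omega_a=a_1\,dq_2\wedge dq_3+a_2\,dq_3\wedge dq_1+a_3\,dq_1\wedge dq_2+\Big(\sum_{i=1}^3a_i\,dq_i\Big)\wedge(dq_4+\sqrt2\,dq_5),\qquad a\in\mathbb R^3\setminus\{0\}.$$
*Each has a complete algebra of analytic integrals. Its flow is analytically Liouville integrable if and only if $a_1,a_2,a_3$ are linearly dependent over $\mathbb Q$.*

Thus $a=(1,\sqrt2,\sqrt3)$ gives an explicit counterexample.

If $n\ge2$, a complete algebra contains an integral independent of $H$, so $c(H)\ge2$. In particular the conjecture holds for $n\le2$. The next theorem shows that this trivial bound is the only general one.

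**Theorem B.** *For every $n\ge3$ there are a constant symplectic form on $\mathbb T^{2n}$ and a trigonometric polynomial $H$ that has a complete algebra of trigonometric polynomial integrals, while $c(H)=2$.*

The integrals in Theorem B are generated by finitely many functions with quadratic Poisson brackets. So the finite-dimensional case of the conjecture does not extend from linear to quadratic brackets.

In Theorems A and B some action variables are multivalued. One might try to save the conjecture by requiring the centre of $\mathcal F$ to contain $\operatorname{dind}\mathcal F$ independent functions. This also fails, even for maximally superintegrable systems.

**Theorem C.** *For every $n\ge3$ there are a noncompact analytic symplectic manifold $M^{2n}$ and an analytic Hamiltonian $H$ with complete flow such that:*

1. *every level $\{H=h\}$ with $h\neq0$ is compact and consists of periodic orbits;*
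2. *$H$ has a complete algebra of analytic integrals, containing $H$, with $\operatorname{ddim}=2n-1$ and $\operatorname{dind}=1$;*
3. *$c(H)=2$.*

Call a bivector $\Lambda\in\bigwedge^2\mathbb R^N$, $N\ge2$, *nonresonant* if
$$\Lambda(k,l)\neq0\quad\text{for all linearly independent }k,l\in\mathbb Z^N.$$
Almost every bivector is nonresonant, and so is $X\wedge Y$ for almost every pair $X,Y\in\mathbb R^N$. Theorems A and B rest on the following result.

**Theorem D.** *Let $X\wedge Y$ be nonresonant. If analytic functions $f,g$ on $\mathbb T^N$ satisfy $(Xf)(Yg)-(Yf)(Xg)=0$, then $df\wedge dg\equiv0$.*

Nonresonance is necessary, as $\cos\langle k,x\rangle$ and $\cos\langle l,x\rangle$ show.

Several ingredients have precedents. Tori with irrational symplectic forms were used for counterexamples by Zehnder [18]. The proof of Theorem D studies level lines of quasiperiodic functions, the setting of Novikov's problem [16]. Lemma 3 below is a Poisson, power-series relative of the work of McConnell and Pettit on generic quantum tori [11].

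## 2. Proof of Theorem D

Regard $F=(f,g)$ as a periodic map $\mathbb R^N\to\mathbb R^2$. Put $\Theta=df\wedge dg$ and $\Pi=\operatorname{span}(X,Y)$. The hypothesis says that $F$ has rank at most one on every plane $x+\Pi$.

Suppose $\Theta\not\equiv0$. We show that the connected level sets of $f$ in such a plane have uniformly bounded diameter, which is topologically impossible.

By nonresonance, no nonzero integer vector is orthogonal to $\Pi$. After changing the basis of $\Pi$, we may therefore assume that the coordinates of $X$ are rationally independent. Every line parallel to $X$ is then dense in $\mathbb T^N$. Hence:

$(\ast)$ *A periodic analytic function that vanishes on a segment parallel to $X$ vanishes identically.*

In particular, $f$ is nonconstant on every such segment.

The subspace
$$E=\{v\in\mathbb R^N:\ \Theta(X,v)\equiv0\}$$
contains $\Pi$. It is proper. Otherwise $(Xf)\,dg=(Xg)\,df$, so $(Xf)\,\Theta\equiv0$, although neither factor vanishes identically. Fix a nonzero linear form $\ell$ that vanishes on $E$.

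Put $\Gamma_x=F(x+[0,1]X)$, and write $x\sim x'$ if $\Gamma_x\cap\Gamma_{x'}$ is infinite. This relation is periodic in each variable. We do not need it to be transitive. Let $K=[0,2\pi]^N$.

**Step 1.** *There is an integer $\nu$ such that, for every $x$, the form $\ell$ takes at most $\nu$ values on $A_x=\{y\in K: y\sim x\}$.*

We use standard properties of the o-minimal structure $\mathbb R_{\rm an}$ of globally subanalytic sets [7, 8]:

* a definable subset of $\mathbb R$ is finite or contains an interval;
* the finite members of a definable family have bounded cardinality;
* definable surjections have definable sections, and definable paths are piecewise $C^1$;
* a definable subset of $\mathbb R^2$ with infinite fibres over an interval has an interior point.

By periodicity we may take $x\in K$. The restriction of $F$ to a compact box is definable. Since $f$ is nonconstant on segments parallel to $X$, the relation $y\sim x$ holds exactly when
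$$\{s\in[0,1]:F(y+sX)\in\Gamma_x\}$$
contains an interval. Thus the sets $\ell(A_x)$, $x\in K$, form a definable family. It suffices to show that each is finite.

If $\ell(A_x)$ is infinite, there are an open interval $J$ and a definable $C^1$ path $y:J\to A_x$ with $\ell(y(\tau))=\tau$. The definable set
$$\{(\tau,s)\in J\times[0,1]:\ F(y(\tau)+sX)\in\Gamma_x\}$$
has an infinite fibre over each $\tau$, so it contains an open rectangle. On that rectangle the map $(\tau,s)\mapsto F(y(\tau)+sX)$ takes values in $\Gamma_x$, which has empty interior. Its Jacobian therefore vanishes:
$$\Theta_{y(\tau)+sX}\big(X,\dot y(\tau)\big)=0.$$
Fix $\tau$ and vary $s$. By $(\ast)$, $\dot y(\tau)\in E$. This contradicts $\ell(\dot y(\tau))=1$.

**Step 2.** *There is $R>0$ such that, for every $x$, the set $\{x'\in x+\Pi: x'\sim x\}$ is covered by $\nu$ sets of diameter at most $R$.*

The lattice $L=\mathbb Z^N\cap\ker\ell$ has rank at most $N-2$. Otherwise $\ker\ell$ would be a rational hyperplane containing $\Pi$. Choose independent $k_1,k_2\in\mathbb Z^N$ orthogonal to $L$, and set
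$$\kappa(v)=(\langle k_1,v\rangle,\langle k_2,v\rangle).$$
By nonresonance, $\kappa$ is injective on $\Pi$.

Write each point of our set as $x'=y'+2\pi k'$ with $y'\in K$ and $k'\in\mathbb Z^N$. Then $y'\in A_x$. Sort the points into at most $\nu$ classes according to $\ell(y')$.

Let $x',x''$ be in the same class. Since $x'-x''\in\Pi\subset\ker\ell$, we get $k'-k''\in L$. Hence
$$\kappa(x'-x'')=\kappa(y'-y'')\in\kappa(K-K).$$
As $\kappa|_\Pi$ is injective, $|x'-x''|$ is bounded independently of $x$.

**Step 3.** *Every connected component $Z$ of a level set $\{f=c\}\cap\Pi$ has diameter at most $2\nu R$.*

Use coordinates $(u,v)$ on $\mathbb C^2$. For $x\in Z$, let $I_x$ be the ideal of holomorphic germs $P$ at $F(x)$ such that $P\circ F$ vanishes near $x$ in $\Pi$. This ideal is prime, and it does not contain $u-c$.

It is also nonzero. The nonconstant analytic curve germ $s\mapsto F(x+sX)$ is annihilated by some $P\ne0$. Choose a small real $s$ with $Xf(x+sX)\neq0$. Near this point of $\Pi$, the function $g$ is a function of $f$, so $F$ takes only values that it takes on the line. Thus $P\circ F$ vanishes on a nonempty open subset of a small disc about $x$ in $\Pi$, and hence on the whole disc.

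Consequently $I_x$ is the principal ideal of an irreducible curve germ $C_x$, different from the line $u=c$. This germ meets that line only at $F(x)$, so $F$ is constant on $Z$ near $x$. For nearby $x'\in Z$, a generator of $I_x$ lies in $I_{x'}$, so $C_{x'}=C_x$. Since $Z$ is connected, the point $a=F(x)$ and the germ $C=C_x$ do not depend on $x\in Z$.

The germ $C$ is invariant under complex conjugation. Conjugation lifts to an antiholomorphic involution of its normalization $(\mathbb C,0)$, which maps bijectively onto $C$. So the real points of $C$ form a single arc, which $a$ divides into two half-branches.

For each $x\in Z$, the set $\Gamma_x$ contains an initial piece of at least one of these half-branches. Two points with a half-branch in common are related by $\sim$. By Step 2, $Z$ is covered by $2\nu$ sets of diameter at most $R$. Its orthogonal projection to any line is therefore an interval of length at most $2\nu R$. This proves Step 3.

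**Step 4.** Put $D=2\nu R$, and let $Q\subset\Pi$ be a closed square of side $D+2$.

For each $c$, the compact semianalytic set $Q\cap\{f=c\}$ has finitely many components, each of diameter at most $D$. Choose pairwise disjoint open neighbourhoods of them with diameters less than $D+1$. By compactness, these cover $Q\cap f^{-1}(J_c)$ for some open interval $J_c\ni c$.

Cover $f(Q)$ by finitely many open intervals, each contained in some $J_c$, so that no point lies in three of them. The preimage of each interval in $Q$ is a finite disjoint union of relatively open sets of diameter less than $D+1$.

We obtain a finite open cover of $Q$ in which no member meets two opposite sides and no point lies in three members. Lebesgue's covering theorem [9, Ch. IV] says that no such cover exists. ∎

**Corollary 1.** *Let $U\subset\mathbb R^e$ be a connected open set. Give $\mathbb T^N\times U$ the Poisson structure $X\wedge Y$, where $X\wedge Y$ is a nonresonant bivector on the first factor. Then at most $e+1$ pairwise commuting analytic functions can be independent.*

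*Proof.* By Theorem D, their differentials along each torus $\mathbb T^N\times\{u\}$ span a space of dimension at most one at every point. ∎

## 3. Proofs of Theorems A and B

### Proof of Theorem A

**The field.** Put $m=\lfloor (n-1)/2\rfloor\ge2$ and $r=n-2m\in\{1,2\}$. Split
$$\mathbb R^n=\mathbb R^{m+1}\oplus\mathbb R^{d},\qquad d=m-1+r.$$
Choose:

* an orthonormal basis $X_1,Y_1,X_2,\dots,X_m$ of $\mathbb R^{m+1}$ with $X_1\wedge Y_1$ nonresonant in $\mathbb R^{m+1}$;
* an orthonormal basis $Y_2,\dots,Y_m,V_1,\dots,V_r$ of $\mathbb R^d$ in which $V_1$ has rationally independent coordinates;
* rationally independent positive numbers $b_1,\dots,b_m$.

Define
$$B=\sum_{j=1}^m b_j\,(X_jY_j^{T}-Y_jX_j^{T}),\qquad G=-\sum_{j=1}^m b_j^{-1}(X_jY_j^{T}-Y_jX_j^{T}).$$
Then $GB=\mathrm{Id}-\sum_s V_sV_s^T$ and $GBG=G$.

**Noncommutative integrability.** Introduce the guiding centre
$$z=q-Gp=(y,\theta)\in\mathbb T^{m+1}\times\mathbb T^d.$$
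The pair $(z,p)$ gives global analytic coordinates on the phase space. From (1),
$$\{z_i,z_j\}=G_{ij},\qquad \{z_i,p_j\}=\sum_s (V_s)_i(V_s)_j.$$
So functions of $y$ commute with functions of $p$. The bracket of functions of $y$ is given by the bivector $-b_1^{-1}X_1\wedge Y_1$.

Put
$$\zeta_j=\langle p,X_j\rangle+i\langle p,Y_j\rangle,\qquad J_j=\tfrac12|\zeta_j|^2,\qquad P_s=\langle p,V_s\rangle.$$
The $m+r$ functions $u=(J,P)$ commute with each other, and $H=\sum J_j+\frac12\sum P_s^2$. The equations of motion are
$$\dot y=0,\qquad \dot P_s=0,\qquad \dot\zeta_j=-ib_j\zeta_j,\qquad \dot\theta=\sum_sP_sV_s.\tag{2}$$

Let $\mathcal F$ be generated by the components of $u$ and the trigonometric polynomials in $y$. It is a Poisson algebra of analytic integrals with
$$\operatorname{ddim}\mathcal F=(m+r)+(m+1)=n+1.$$
Its bracket has generic rank two, so $\operatorname{dind}\mathcal F=n-1$. Thus $\mathcal F$ is complete. This part does not use nonresonance.

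**The number of commuting integrals.** Let $U$ be an open ball in the region $\{J_1,\dots,J_m>0\}$ of $u$-space. Over $\mathbb T^{m+1}\times U$, the map $(y,u)$ is a trivial bundle with fibre $\mathbb T^m\times\mathbb T^d$. By (2), the flow on each fibre is linear. A resonance has the form
$$-\langle k,b\rangle+\sum_sP_s\langle l,V_s\rangle=0,\qquad (k,l)\in(\mathbb Z^m\times\mathbb Z^d)\setminus\{0\}.$$
By the choice of $b$ and $V_1$, the left side is a nonzero affine function of $P$. So for almost every $P$, all orbits are dense in their fibres.

By continuity, every analytic integral on $u^{-1}(U)$ is constant on all fibres. It is therefore an analytic function of $(y,u)$. By Corollary 1, at most $m+r+1$ commuting integrals are independent on $u^{-1}(U)$. By analyticity, the same bound holds on any connected open set containing $u^{-1}(U)$. Since $H$ is proper, every neighbourhood of an energy level contains such a set $u^{-1}(U)$.

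The components of $u$ together with $\cos y_1$ attain the bound. Finally, $m+r+1=\lfloor n/2\rfloor+2$.

**The family $\Omega_a$.** Take $m=2$ and $X_2=a/|a|$. Choose orthonormal $X_1,Y_1$ with $X_1\times Y_1=X_2$, and put
$$Y_2=\tfrac1{\sqrt3}(1,\sqrt2),\qquad V_1=\tfrac1{\sqrt3}(-\sqrt2,1),\qquad b_1=|a|,\qquad b_2=\sqrt3\,|a|.$$
The resulting field is $\Omega_a$. All our conditions hold except possibly nonresonance, and
$$(X_1\wedge Y_1)(k,l)=\langle a,k\times l\rangle/|a|.$$

If $a_1,a_2,a_3$ are rationally independent, this bivector is nonresonant and $c(H)=4$.

Otherwise $\langle a,w\rangle=0$ for some nonzero $w\in\mathbb Z^3$. Choose independent $k,l\in\mathbb Z^3$ orthogonal to $w$. Then $J_1,J_2,P_1,\cos\langle k,y\rangle,\cos\langle l,y\rangle$ are five independent commuting integrals. ∎

### Proof of Theorem B

Write $\mathbb T^{2n}=\mathbb T^n_y\times\mathbb T^{n-1}_\theta\times\mathbb T^1_s$. Choose a basis $X,Y,Z_1,\dots,Z_{n-2}$ of $\mathbb R^n_y$ with $\Lambda=X\wedge Y$ nonresonant. Choose a basis $U_1,\dots,U_{n-2},V$ of $\mathbb R^{n-1}_\theta$ in which $V$ has rationally independent coordinates. The constant bivector
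$$X\wedge Y+\sum_{j=1}^{n-2}U_j\wedge Z_j+V\wedge\partial_s$$
is nondegenerate, so it defines a constant symplectic form.

The Hamiltonian $H=\sin s$ has vector field $(\cos s)V$. Its orbits are dense in the $\theta$-tori whenever $\cos s\ne0$. Its analytic integrals are therefore exactly the analytic functions of $(y,s)$, and their bracket is given by $\Lambda$.

The trigonometric polynomials in $(y,s)$ form a complete algebra, with $\operatorname{ddim}=n+1$ and $\operatorname{dind}=n-1$. Functions of $s$ are central, and the remaining generators have quadratic brackets:
$$\{e^{iy_j},e^{\pm iy_k}\}=\mp\Lambda_{jk}\,e^{iy_j}e^{\pm iy_k}.$$
Corollary 1 with $e=1$ gives $c(H)\le2$, and hence $c(H)=2$. ∎

## 4. Proof of Theorem C

We start with a system whose orbit space at each energy is a symplectic torus. We then attach families of equilibria at zero energy. Analyticity at these equilibria forces the Taylor coefficients of every integral to be trigonometric polynomials.

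### 4.1. The initial system

Put $N=2n-2\ge4$. Fix a nondegenerate nonresonant bivector $\Lambda$ on $\mathbb T^N$, and let $\Omega$ be the corresponding constant symplectic form. Let $e_1,\dots,e_N$ be the standard basis.

Each hyperplane $\ker\Omega(e_j,\cdot)$ has dense image in $\mathbb T^N$. Otherwise $\Omega(e_j,\cdot)$ would be proportional to a nonzero integer covector $k$. Then $\Lambda(k,l)=0$ for all $l$ with $l_j=0$, contrary to nonresonance.

Consider the nonsingular analytic surface
$$S=\{(h,w)\in\mathbb R\times\mathbb C:\ 2\operatorname{Im}w=h|w|^2\}.$$
The map
$$(h,s)\longmapsto\Big(h,\ \int_0^se^{ih\tau}\,d\tau\Big)$$
is a surjective analytic local diffeomorphism $\mathbb R^2\to S$. Its only identifications are $(h,s)\equiv(h,s+2\pi k/h)$ for $h\ne0$ and $k\in\mathbb Z$. So the form $dh\wedge ds$ descends to $S$, as does the function
$$\chi=e^{ihs}=1+ihw.$$

Let $M_0=\mathbb T^N_y\times S$, with symplectic form $\Omega+dh\wedge ds$ and Hamiltonian $H=h$. The flow translates $s$ and is complete. For $h\ne0$, the energy level is compact and all its orbits have period $2\pi/|h|$.

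### 4.2. Attaching equilibria

For $j=1,\dots,N$, choose $e_j'\in\mathbb R^N$ with $\Omega(e_j',e_j)=1$. Let $D_j$ be the symplectic complement of $\operatorname{span}(e_j,e'_j)$. For small $\varepsilon>0$, the formula
$$y=te_j+Ie_j'+v,\qquad t\in\mathbb T^1,\quad |I|<\varepsilon,\quad v\in D_j,\quad |v|<\varepsilon,\tag{3}$$
gives coordinates near the $j$-th coordinate circle. In them, $\Omega=dI\wedge dt+\Omega|_{D_j}$. We also require $\varepsilon<\pi/(N+1)$, and put $c_j=2\pi j/(N+1)$.

Let
$$W_j=\{(\xi,\eta,v)\in\mathbb C\times\mathbb C\times D_j:\ |\xi|<1,\ |\eta|<\varepsilon,\ |v|<\varepsilon\},$$
with symplectic form $\operatorname{Re}(d\eta\wedge d\bar\xi)+\Omega|_{D_j}$. Map $W_j\setminus\{\eta=0\}$ to $M_0$ by (3) and
$$h=\tfrac12|\eta|^2,\qquad t=\arg\eta,\qquad I=\operatorname{Im}(\bar\xi\eta),\qquad hs=c_j+\tfrac12\operatorname{Re}(\bar\xi\eta).\tag{4}$$
Since $d\eta/\eta=dh/(2h)+i\,dt$, we have
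$$\operatorname{Re}(\bar\xi\,d\eta)=(s-c_j/h)\,dh-I\,dt.$$
Applying $-d$ shows that the map is symplectic.

The map is also injective. The values $h,t$ determine $\eta$. Because $|hs-c_j|<\varepsilon/2$, the values $I,\chi$ then determine $\bar\xi\eta$. So the map is an open analytic embedding. The same inequality shows that the images for different $j$ are disjoint.

Let $M$ be obtained by gluing $W_1,\dots,W_N$ to $M_0$ along these embeddings. By (4), the functions $H$ and $\chi$ extend analytically to $M$.

The space $M$ is Hausdorff. At a new point of $W_j$ we have $(H,\chi)=(0,e^{ic_j})$, whereas $\chi=1$ at all points of $M_0$ with $H=0$. So any two points either lie in one of the open sets $M_0,W_1,\dots,W_N$ or are separated by the continuous map $(H,\chi)$.

Thus $M$ is a connected analytic symplectic manifold of dimension $2n$. The new points are equilibria of zero energy. Hence the flow is complete and assertion 1 holds.

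On $W_j$ we have
$$y_k=\delta_{jk}t+(\text{a linear function of }I,v),\qquad He^{2it}=\tfrac12\eta^2.$$
So all the functions $He^{2iy_k}$ extend analytically to $M$. The integrals
$$H,\qquad H\cos 2y_k,\qquad H\sin 2y_k\qquad(1\le k\le N)$$
generate a Poisson algebra with $\operatorname{ddim}=N+1=2n-1$. Since $\Lambda$ is nondegenerate, $\operatorname{dind}=1$. This proves assertion 2.

### 4.3. The analytic integrals

Every level of $h$ in $S$ is a single orbit. So an analytic integral $f$ on $M$ restricts on $M_0$ to an analytic function $\phi(y,h)$ on $\mathbb T^N\times\mathbb R$. Write its Taylor series in $h$ as $\sum_{a\ge0}h^a\phi_a(y)$.

**Lemma 2.** *Every $\phi_a$ is a trigonometric polynomial.*

*Proof.* In $W_j$, set $\xi=0$ and $\eta=\rho e^{it}$. Then
$$f(0,\rho e^{it},v)=\phi(te_j+v,\rho^2/2).$$
Since $f$ is analytic at $\eta=0$, the coefficient of $\rho^{2a}$ on the left is a homogeneous polynomial of degree $2a$ in $\cos t,\sin t$. On the right it is $2^{-a}\phi_a(te_j+v)$.

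Fix an integer $\mu$ with $|\mu|>2a$. It follows that the analytic function
$$\gamma(y)=\int_0^{2\pi}\phi_a(y+te_j)\,e^{-i\mu t}\,dt$$
vanishes for small $y\in D_j$, and hence on all of $D_j$. As $\gamma(y+te_j)=e^{i\mu t}\gamma(y)$, it vanishes on
$$\mathbb Re_j+D_j=\ker\Omega(e_j,\cdot).$$
This hyperplane is dense in $\mathbb T^N$, so $\gamma\equiv0$.

Thus the Fourier coefficient $\widehat{\phi_a}(k)$ vanishes whenever $|k_j|>2a$. This holds for every $j$. ∎

In the next lemma, $d$ is the differential in $y$ only.

**Lemma 3.** *Let $\phi,\psi$ be formal power series in $h$ whose coefficients are trigonometric polynomials in $y$. If $\Lambda$ is nonresonant and $\Lambda(d\phi,d\psi)=0$, then $d\phi\wedge d\psi=0$.*

*Proof.* Order $\mathbb Q\times\mathbb Q^N$ lexicographically. Both series belong to the Hahn field of formal sums
$$\sum c_{a,k}\,h^ae^{i\langle k,y\rangle},\qquad c_{a,k}\in\mathbb C,$$
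with well-ordered support in $\mathbb Q\times\mathbb Q^N$ [15]. The derivations $\partial/\partial y_j$ act termwise. Every nonzero element has roots of all orders, by the binomial series. The *leading term* of an element, or of a differential form, is its term with least exponent.

Suppose $\Theta=d\phi\wedge d\psi\neq0$. Delete the terms of $\phi$ that do not depend on $y$. The leading exponent $(a,k)$ of $\phi$ then has $k\in\mathbb Z^N\setminus\{0\}$. Write the leading term of $\Theta$ as
$$\vartheta\,h^be^{i\langle l,y\rangle},$$
where $l\in\mathbb Z^N$ and $\vartheta$ is a nonzero constant 2-form. The hypothesis gives $\langle\Lambda,\vartheta\rangle=0$.

For every $r\in\mathbb Q$, the form
$$\phi^r\Theta=-d(\phi^r\psi\,d\phi)$$
is exact. Its leading term is a nonzero multiple of $\vartheta\,h^{b+ra}e^{i\langle l+rk,y\rangle}$. In an exact 2-form, the coefficient of a term with frequency $\lambda$ has the form $\lambda\wedge v$. Hence
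$$\vartheta=(l+rk)\wedge v_r$$
for some covector $v_r$, for every rational $r$.

In particular $l+rk$ is never zero, so $k$ and $l$ are independent. Taking $r=0$ and $r=1$ shows that $\vartheta$ is a nonzero multiple of $k\wedge l$. Therefore $\Lambda(k,l)=0$, contrary to nonresonance. ∎

Now take two commuting analytic integrals on $M$, given on $M_0$ by $\phi$ and $\psi$. By Lemmas 2 and 3, the form $d_y\phi\wedge d_y\psi$ has zero Taylor series at $h=0$, so it vanishes identically.

For any commuting family, the $y$-differentials therefore span at most a line, and the full differentials span at most a plane. Thus $c(H)=2$, which completes the proof of Theorem C. ∎

## 5. What is not settled here

The integrals in Theorem A are analytic but not all polynomial in the momenta. The version of the conjecture for integrals polynomial in momenta is not decided here. In particular, this applies to geodesic flows of normal metrics on all compact homogeneous spaces [3].

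The zero energy level in Theorem C is noncompact. I do not know a counterexample that both lives on a closed manifold and has $\operatorname{dind}\mathcal F$ independent central integrals.
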